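\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[top=3cm, bottom=2cm, left=2.3cm, right=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}
\newtheorem*{rem*}{Remark}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{On the Topological Ramsey Number of Trees and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that trees and cycles have polynomial Ramsey numbers in arbitrary simple drawings of complete graphs. For every $q$ there is $\eps>0$ such that in every $q$-edge-coloured simple drawing of $K_N$, one colour contains a non-crossing copy of every tree and every cycle on at most $N^{\eps}$ vertices. Even for one colour, the best earlier bound for trees was $(\log N)^{1/4-o(1)}$. We also show that the theorem does not extend to outerplanar graphs: some $n$-vertex outerplanar graphs of pathwidth $2$ have a non-crossing copy in every large simple drawing of $K_N$, but need $N\ge 2^{\Omega(n^{1/4})}$. The main tool for the upper bound is that every simple drawing of $K_N$ contains $k$ pairwise disjoint complete subdrawings on $N/k^{O(1)}$ vertices each.
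\end{abstract}

{\bf MSC codes:} 05C55, 05C10, 52C10

{\bf Keywords:} Geometric Ramsey theory, Simple drawing, Tree, Ordered Ramsey theory

\section{Introduction and basic definitions}

In a \emph{simple drawing} of a graph, the vertices are distinct points of the sphere and the edges are simple arcs that contain no vertex in their interior. Any two edges have at most one common point, which is a common end or a proper crossing. A subgraph is \emph{non-crossing} if no two of its edges cross.

The \emph{topological Ramsey number} $R_t(G;q)$ is the least $N$ such that every simple drawing of $K_N$ with edges coloured by $q$ colours contains a monochromatic non-crossing copy of $G$. If only straight-line drawings and two colours are allowed, we obtain the \emph{geometric Ramsey number} $R_g(G)$ of K\'arolyi, Pach and T\'oth~\cite{KPT}. Thus $R_g(G)\le R_t(G;2)$.

K\'arolyi, Pach, T\'oth and Valtr~\cite{KPTV} proved that the geometric Ramsey numbers of cycles are quadratic. Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr~\cite{CGKVV} studied whether $R_g(G)$ is polynomial whenever it is finite, that is, for all outerplanar graphs. They obtained the bound $O(n^{22})$ for subgraphs of pathwidth-$2$ outerplanar triangulations on $n$ vertices. Gao~\cite{Gao} considered the same question for trees.

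Much less is known for simple drawings, where no line is available to separate the vertices, and the problem is difficult already for one colour. Pach, Solymosi and T\'oth~\cite{PST} showed that every large simple drawing of a complete graph contains a large \emph{convex} or \emph{twisted} subdrawing. In a suitable order of the vertices, two edges of the former cross exactly when their ends interleave, and two edges of the latter cross exactly when they are nested. Hence $R_t(G;q)$ is finite if and only if $G$ has a non-crossing copy in drawings of both kinds. They deduced that every simple drawing of $K_N$ contains a non-crossing copy of every tree on $c\log^{1/6}N$ vertices. Suk and Zeng~\cite{SZ} improved this to $(\log N)^{1/4-o(1)}$. For paths, Aichholzer et al.~\cite{AGTVW} and Suk and Zeng~\cite{SZ} reached $\Omega(\log N/\log\log N)$, and Suk and Zeng conjectured a polynomial bound. Paths in dense subgraphs were studied by Keszegh, Suk, Tardos and Zeng~\cite{KSTZ}. All these results give upper bounds on $R_t$ that are at least exponential.

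\begin{defn}
A \emph{pseudoforest} is a graph in which every component has at most one cycle.
\end{defn}

In Section~\ref{s:main}, we prove that for every fixed $q$ and every pseudoforest $G$ on $n$ vertices,
\[
R_t(G;q)\le n^{O(1)}.
\]
This includes all trees and all cycles. The conjecture of Suk and Zeng is the special case of a path and one colour. In Section~\ref{s:fan}, we show that a finite topological Ramsey number need not be polynomial. The examples belong to the class treated in~\cite{CGKVV} and satisfy $R_t(G;1)\ge 2^{\Omega(n^{1/4})}$.

In Section~\ref{s:key}, we prove the lemma that replaces separation by lines. It finds large vertex sets such that no edge inside one of them crosses an edge inside another. The closest earlier result is the structure theorem of Fox, Pach and Suk~\cite{FPS} for pseudo-segments, which concerns large sets of edges rather than complete subgraphs. Our use of triangles with a fixed apex and of a packing argument follows Suk~\cite{Suk}, who built on work of Chazelle and Welzl~\cite{CW}. That method leaves a small proportion of crossing pairs, and we remove these by a planarity argument.

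We write $[k]=\{1,\dots,k\}$, and $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise. Implicit constants may depend on $q$, and we do not optimise them. The \emph{span} of a subset of an ordered set is the smallest interval containing it, and $A<B$ means that all of $A$ precedes all of $B$. An edge is identified with the pair of its ends. If $w<x<y<z$, then $wy$ and $xz$ \emph{interleave}, while $wz$ and $xy$ are \emph{nested}. A \emph{transversal} of disjoint sets consists of one element from each. We often use that a partial order on $m$ elements has a chain or an antichain of size at least $\sqrt m$, and the Erd\H{o}s--Szekeres lemma on monotone subsequences.

\section{Trees and cycles}\label{s:main}

\begin{thm}\label{t:main}
For every $q\ge1$ there is $C$ with the following property. If $n\ge2$ and $N\ge n^C$, then in every $q$-coloured simple drawing of $K_N$, some colour contains a non-crossing copy of every pseudoforest on at most $n$ vertices.
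\end{thm}

The proof cuts the graph into pieces that are smaller by a factor $r$ and embeds them in disjoint parts of the drawing that are smaller by a factor $r^{O(1)}$. In some drawings, such as the twisted one, this is impossible with bounded $r$. We show that the obstruction itself provides enough structure to perform the step with a large $r$. The pieces have the following form.

\begin{defn}
A \emph{rooted forest} is a forest with an ordered pair of distinct non-adjacent vertices, called \emph{roots}. Its \emph{size} is the number of its other vertices.
\end{defn}

\subsection{Shadows}\label{s:shadows}

Fix a $q$-coloured simple drawing of a complete graph. We repeatedly use the well-known fact that a simple drawing of $K_4$ has at most one crossing.

Choose a vertex $o$ and order the other vertices by the clockwise order of their edges at $o$, starting anywhere. The vertex $o$ is only a reference point. Unless it is named explicitly, vertices are different from $o$ and edges are not incident with it.

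The \emph{shadow} $S(e)$ of an edge $e$ is the set of vertices $z$ such that $oz$ crosses $e$. The edge $e$ \emph{covers} a set $A$ if $A\subseteq S(e)$, and it \emph{splits} $A$ if $S(e)$ contains some but not all of $A$.

For $x<y$, the triangle $oxy$ is a simple closed curve. Let $\Delta(xy)$ be its side containing the clockwise angle from $ox$ to $oy$. An edge $oz$ can cross the triangle only in $xy$, so for $z\ne x,y$,
\begin{equation}\label{e:side}
\ind{z\in\Delta(xy)}\equiv\ind{x<z<y}+\ind{z\in S(xy)}\pmod 2 .
\end{equation}
If $e$ and $f$ have four distinct ends, then $f$ crosses the boundary of $\Delta(e)$ in exactly $\ind{e\text{ crosses }f}+|e\cap S(f)|$ points. Applying~\eqref{e:side} to the ends of $f$ gives
\begin{equation}\label{e:parity}
\ind{e\text{ crosses }f}\equiv|e\cap S(f)|+|f\cap S(e)|+\ind{e,f\text{ interleave}}\pmod2 .
\end{equation}

\begin{lem}\label{l:atoms}
Given $m\ge1$ edges, call two vertices equivalent if none of these edges splits the pair. There are $O(m^3)$ equivalence classes.
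\end{lem}
\begin{proof}
The $m$ triangles have $O(m^2)$ crossings, so they cut the sphere into $O(m^2)$ regions. The ends of the edges cut the order into at most $2m+1$ intervals. By~\eqref{e:side}, the class of any other vertex is determined by its region and its interval.
\end{proof}

\begin{lem}\label{l:nest}
Let $e$ and $f$ be edges with disjoint spans, neither of which splits the other.
\begin{enumerate}
\item[(a)] If $e$ covers $f$, then $f$ does not cover $e$, and every vertex of $S(f)$ outside the span of $e$ lies in $S(e)$.
\item[(b)] If $S(e)\cap S(f)$ contains a vertex outside both spans, then one of the two edges covers the other.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e=xx'$ and $f=yy'$. By~\eqref{e:parity}, they do not cross.

(a) Both ends of $f$ lie in $\Delta(e)$. If $f$ crossed $ox$ and $ox'$, then its part between these crossings would separate $o$ from $e$ in the disc complementary to $\Delta(e)$. The edge $oy$ runs in this disc from $o$ to $e$, so it would cross the adjacent edge $f$. Hence $f$ crosses neither $ox$ nor $ox'$, and it lies entirely in $\Delta(e)$. An edge $oz$ that starts outside $\Delta(e)$ and crosses $f$ must therefore cross $e$.

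(b) If neither edge covers the other, the two triangles meet only in $o$. Their angles at $o$ are disjoint, so $\Delta(e)\cap\Delta(f)=\emptyset$. By~\eqref{e:side}, the given vertex lies in both discs, a contradiction.
\end{proof}

For a vertex $a$, let $<^0_a$ be the clockwise order of the other vertices at $o$, starting from $oa$. Let $<^1_a$ be their anticlockwise order at $a$, starting from $ao$. The next proof is the usual sweeping argument for pseudolines.

\begin{lem}\label{l:orders}
There is a linear order $<^2_a$ such that $y\in S(ax)$ if and only if $x<^2_ay$ and the orders $<^0_a$ and $<^1_a$ disagree on $\{x,y\}$.
\end{lem}
\begin{proof}
Let $\gamma_x$ be the path $oxa$, directed towards $a$. These paths do not cross $oa$, and any two of them cross at most once, since they lie in a $K_4$. So $\gamma_x$ and $\gamma_y$ cross exactly when $<^0_a$ and $<^1_a$ disagree on $\{x,y\}$. In that case exactly one of $y\in S(ax)$ and $x\in S(ay)$ holds.

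It remains to show that the relation $y\in S(ax)$ has no directed cycle. A cycle would give a closed curve that follows some of the paths forwards and avoids $o$ and $a$. Let $\gamma_x$ be the first of these paths in $<^0_a$. All the others start on the same side of the triangle $oxa$, so they can cross it only towards the other side. Once the closed curve leaves $\gamma_x$, it cannot return.
\end{proof}

The following lemma is a version of a transitivity property from~\cite{AGTVW}.

\begin{lem}\label{l:trans}
Let $x<y<z$ and let $p\in S(xy)\cap S(yz)$ lie outside the span of $xz$. Then $p\in S(xz)$, and exactly one of $x\in S(yz)$ and $z\in S(xy)$ holds.
\end{lem}
\begin{proof}
The only crossing on $\{o,p,x,y\}$ is that of $op$ and $xy$. Hence $<^0_p$ and $<^1_p$ agree on $\{x,y\}$. They also agree on $\{y,z\}$, and thus on $\{x,z\}$. By Lemma~\ref{l:orders}, the shadows of $px$, $py$ and $pz$ avoid $\{x,y,z\}$. Now~\eqref{e:parity} gives
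\begin{align*}
\ind{px\text{ crosses }yz}&\equiv1+\ind{x\in S(yz)},\\
\ind{pz\text{ crosses }xy}&\equiv1+\ind{z\in S(xy)},\\
\ind{py\text{ crosses }xz}&\equiv1+\ind{y\in S(xz)}+\ind{p\in S(xz)}.
\end{align*}
Each of $\{p,x,y,z\}$ and $\{o,x,y,z\}$ spans at most one crossing. So exactly one of $x\in S(yz)$ and $z\in S(xy)$ holds, and one of the first two crossings occurs. Then $y\notin S(xz)$ and the third crossing does not occur, whence $p\in S(xz)$.
\end{proof}

Next we show that the vertices of a random transversal can be replaced by large sets.

\begin{lem}\label{l:rep}
Let $Y_1<\dots<Y_t$ be non-empty sets, let $F$ be a set of vertices outside their spans, and let $m=t+|F|\ge2$. There are $y_i\in Y_i$, $i\in[t]$, with the following property.

Let $I\subseteq[t]$ and $P=F\cup\{y_j:j\notin I\}$. For each $i\in I$, let $N_i\subseteq P$ have at most two elements. Then there are sets $Y'_i\subseteq Y_i$, $i\in I$, of size at least $|Y_i|/m^{O(1)}$ such that the map $\pi$ fixing $P$ and sending $Y'_i$ to $y_i$ satisfies the following. If $e$ is an edge inside $P$ or between some $Y'_i$ and $N_i$, then $e$ has the colour of $\pi(e)$, and
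\[
w\in S(e)\iff\pi(w)\in S(\pi(e))
\]
for every $w\in P\cup\bigcup_{i\in I}Y'_i$ with $\pi(w)\notin\pi(e)$.
\end{lem}
\begin{proof}
Choose the vertices $y_i$ uniformly and independently. Put $P_i=F\cup\{y_j:j\ne i\}$ and $\ell=16m^3$. For each $i$, each $z\notin Y_i$ and each of the orders $<^1_z$ and $<^2_z$, fix a partition of $Y_i$ into at most $\ell$ groups of consecutive elements, each of size at most $\lceil|Y_i|/\ell\rceil$.

A vertex $w\notin Y_i\cup\{z\}$ is \emph{caught} by $(i,z)$ if, in one of the two orders, it lies between two members of the group containing $y_i$. In each order at most one group surrounds $w$, and a group with two or more members has at most $2|Y_i|/\ell$ of them. So for fixed $w$ and $z$ this has probability at most $4/\ell$. With probability at least $3/4$, there are no $i$ and distinct $w,z\in P_i$ such that $w$ is caught by $(i,z)$.

For $N\subseteq P_i$ with $|N|\le2$, the \emph{$N$-type} of $x\in Y_i$ records
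\begin{enumerate}
\item which edges inside $P_i$ have $x$ in their shadow;
\item whether $x$ is caught by some $(j,z)$ with $j\ne i$ and $z\in P_i\cap P_j$;
\item for each $z\in N$, the colour of $zx$ and the groups of $x$ in $<^1_z$ and $<^2_z$.
\end{enumerate}
The types do not depend on $y_i$, and by Lemma~\ref{l:atoms} their number is at most some $\theta=m^{O(1)}$. Hence the probability that fewer than $|Y_i|/(4m^3\theta)$ vertices share the $N$-type of $y_i$ is at most $1/(4m^3)$. With probability at least $3/4$, this happens for no $i$ and $N$. Fix a transversal for which both events hold.

Let $Y'_i$ consist of the vertices with the same $N_i$-type as $y_i$. The colours are preserved by item~3. Let $e=zx$ with $x\in Y'_i$ and $z\in N_i$, and let $w$ be as in the statement. By the first event and item~2, $w$ is not caught by $(i,z)$. So $x$ and $y_i$ compare with $w$ in the same way in $<^1_z$ and in $<^2_z$. The same holds in $<^0_z$, as $w$ and $z$ lie outside the span of $Y_i$. By Lemma~\ref{l:orders}, $w\in S(e)$ if and only if $w\in S(\pi(e))$. This is trivially true for edges inside $P$ as well. Finally, item~1 allows us to replace $w$ by $\pi(w)$.
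\end{proof}

The key lemma is the following. Its proof is postponed to Section~\ref{s:key}.

\begin{lem}\label{l:key}
There is an absolute constant $C_0$ such that for $k\ge2$, every set $X$ of at least $k^{C_0}$ vertices has subsets $X_1<\dots<X_k$, each of size at least $|X|/k^{C_0}$, such that no edge inside $X_i$ splits $X_j$ for $j\ne i$. In particular, by~\eqref{e:parity}, the complete subdrawings on $X_1,\dots,X_k$ are pairwise disjoint.
\end{lem}

\subsection{Ordered Ramsey theory}\label{s:ordered}

In a twisted drawing, Theorem~\ref{t:main} becomes a statement about ordered graphs. The general upper bounds on ordered Ramsey numbers of forests~\cite{CFLS,GL} have an exponent that grows with the interval chromatic number, so they are too weak for our purpose.

\begin{thm}\label{t:ordered}
For $n\ge2$ there is $N=n^{O(1)}$ such that every $q$-colouring of the ordered complete graph on $N$ vertices has a colour $c$ with the following property. Every rooted forest of size at most $n$ has an ordering that starts with its first and second root and has no nested edges, such that the forest without its roots has both an order-preserving and an order-reversing copy in colour $c$.
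\end{thm}

A \emph{plane forest} is a sequence of trees, each with a top node, in which the children of every node are ordered. The top nodes form level~$1$, their children form level~$2$, and so on. Each level inherits a left-to-right order. The \emph{level order} lists the levels one after another.

It is known that trees have layered drawings with logarithmically many layers~\cite{Sud}. We need a variant with small bags.

\begin{lem}\label{l:layout}
The non-root vertices of a rooted forest of size at most $n$ can be partitioned into ordered bags of size at most $4$, which are the nodes of a plane forest with $O(\log n)$ levels, so that the following holds. Every edge between non-root vertices joins a bag to its parent. If we list the first root, the second root, and then the bags in level order, no two edges are nested.
\end{lem}
\begin{proof}
We first treat a tree $H$ with an ordered pair of \emph{marks} $u,v$ at even distance, possibly with $u=v$. Let $g$ be a vertex such that all components of $H-g$ have at most $|H|/2$ vertices. The top bag $Z$ is chosen as follows.
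\begin{itemize}
\item If $u=v$, then $Z$ consists of $u$ and the last vertex of the path from $u$ to $g$ that has even distance from $u$.
\item If $u\ne v$, let $g'$ be the vertex of the path from $u$ to $v$ nearest to $g$. If $g'$ has even distance from $u$, then $Z=\{u,g',v\}$. Otherwise $Z$ consists of $u$, $v$ and the two neighbours of $g'$ on this path.
\end{itemize}
The vertices $z_1=u,z_2,\dots$ of $Z$ lie in this order on a path, at even distances. List the components of $H-Z$: those attached only to $z_1$, the one between $z_1$ and $z_2$, those attached only to $z_2$, and so on. In each component, mark the neighbours of $Z$ in the corresponding order. The marks have even distance, so we can recurse. The top bags of the components become the children of $Z$.

All edges join consecutive levels, and two disjoint edges between the same levels have their ends in the same order on both levels. Hence no edges are nested.

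If $u=v$, then $g$ lies in $Z$ or in a child of $Z$. If $u\neq v$, then $g$ lies in $Z$ or in a component whose two marks coincide. So the size of the components is at least halved within every three levels.

Now consider a rooted forest of positive size with roots $\alpha,\beta$. By adding edges other than $\alpha\beta$, assume that it is a tree. If the roots have even distance, use $\{\alpha,\beta\}$ as a top bag on level~$0$ and continue as above. Otherwise use $\{\alpha\}$ as the top bag. List first the component containing $\beta$, and take $\beta$ and the neighbour of $\alpha$, in this order, as its marks. Then $\beta$ is the first vertex of level~$1$, so it immediately follows $\alpha$. Remove it from its bag.
\end{proof}

Two sets are \emph{$c$-joined} if all edges between them have colour $c$.

\begin{lem}\label{l:chains}
There is $\gamma=\gamma(q)>0$ such that every $q$-coloured ordered complete graph on $N\ge\gamma^{-h}$ vertices has a colour $c$ and families $\mathcal B_1,\dots,\mathcal B_h$ of $4$-sets with the following properties. All the $4$-sets have disjoint spans, those of $\mathcal B_j$ precede those of $\mathcal B_{j+1}$, and $|\mathcal B_j|\ge\gamma^hN$. Every member of $\mathcal B_{j+1}$ is $c$-joined to at least $\gamma|\mathcal B_j|$ members of $\mathcal B_j$.
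\end{lem}
\begin{proof}
Put $\gamma_0=1/(q\binom{4q}4)$ and $b=8q/\gamma_0^q$. We maintain a list of families for each colour, initially empty, and a set $X$ of vertices that follows all the families. For each non-empty list, of colour $c$ say, every vertex of $X$ will be $c$-joined to at least a $\gamma_0$-fraction of its last family.

In one round, cut the first half of $X$ into blocks of $b$ consecutive vertices, ignoring a remainder. Independently choose a random member of the last family of each non-empty list. Call a vertex \emph{good} if it is joined to all the chosen sets in their respective colours. A block has at least $8q$ good vertices in expectation, and so at least $4q$ with probability at least $4q/b$. Hence each block has a fixed $4q$-subset $A$ all of whose vertices are good with probability at least $\gamma_1=4q/(b\binom b{4q})$.

For each such $A$ and each $v$ in the second half of $X$, record a colour $c$ and the positions of four vertices of $A$ that are $c$-joined to $v$. Every $v$ has the same record for at least a $\gamma_0$-fraction of the sets $A$, and at least a $\gamma_0$-fraction of the vertices $v$ agree on this record. These vertices form the new set $X$. The subsets of the sets $A$ at the recorded positions form a family, which we append to the list of the recorded colour $c$. Each of its members is $c$-joined to at least a $\gamma_1$-fraction of the preceding family, if there is one.

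Each round shrinks $X$ by a bounded factor, and after $qh$ rounds some list has $h$ families.
\end{proof}

A \emph{placement} of a plane forest in a set $A\subseteq\mathbb Z^h$ assigns integers to its nodes so that they strictly increase along each level, and the values on every downward path from a top node form a prefix of a vector in $A$.

\begin{lem}\label{l:dense}
Let $A\subseteq[K]^h$ with $|A|\ge\delta K^h$. If $K>(65\cdot2^{13h}m^8/\delta)^2$, then every plane forest with at most $m$ nodes and at most $h$ levels has a placement in $A$.
\end{lem}
\begin{proof}
Intervals in this proof consist of integers. For $w\in\{1,64,64^2,\dots\}$, let $\xi_w=u\one+\eta$ be the random vector in $\mathbb Z^d$ where $\one=(1,\dots,1)$ and where $u\in[0,64w)$ and $\eta\in[0,w)^d$ are uniform and independent. For a finite set $B\subseteq\mathbb Z^d$, define
\[
\Phi(B)=\max_{w,\ z\in\mathbb Z^d}\sqrt w\,\Pr(z+\xi_w\in B).
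\]
The maximum exists because the probability is at most $|B|/(64w)$. We claim the following whenever $\Phi(B)>1$.
\begin{enumerate}
\item[(i)] There are $B',B''\subseteq B$ with $\Phi(B'),\Phi(B'')\ge\Phi(B)/16$ such that every vector of $B'$ is smaller than every vector of $B''$ in all coordinates.
\item[(ii)] If $d\ge2$, then some section $B_v=\{y:(v,y)\in B\}$ has $\Phi(B_v)\ge\Phi(B)/16$.
\end{enumerate}
Let $w$ and $z$ attain the maximum, and let $p=\Pr(z+\xi_w\in B)$. Then $w\ge64$. Let $\zeta=u'\one+\eta$ with $u'$ uniform in $[0,w)$. By cutting the range of $\eta$ into cubes of side $w/64$, we see that $\zeta$ is a mixture of translates of $\xi_{w/64}$. Therefore, in any dimension, every finite set $D$ and every vector $z'$ satisfy
\begin{equation}\label{e:phi}
\Phi(D)\ge\tfrac18\sqrt w\,\Pr(z'+\zeta\in D).
\end{equation}
The numbers $p_j=\Pr(z+jw\one+\zeta\in B)$, $0\le j<64$, have average $p$, and~\eqref{e:phi} gives $p_j\le8p$. So at least three of them are at least $p/2$, and two of these indices differ by at least $2$. The intersections of $B$ with the two corresponding cubes $z+jw\one+[0,2w)^d$ satisfy~(i), by~\eqref{e:phi}.

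For~(ii), take $j$ with $p_j\ge p$ and write $z+jw\one+\zeta=(x,y)$ with $x\in\mathbb Z$. The variable $x$ has fewer than $2w$ values. Given $u'$ and $y$, each of them has probability at most $1/w$. Thus $p\le\sum_v\Pr(y\in B_v)/w$, so $\Pr(y\in B_v)\ge p/2$ for some $v$. Now apply~\eqref{e:phi} in dimension $d-1$.

We show by induction on $m$ that a plane forest with $m\ge1$ nodes and at most $d$ levels has a placement in $B$ if $\Phi(B)>16^{3d}m^8$. Choose one of its trees so that the forests to its left and to its right have at most $m/2$ nodes each. Two applications of~(i) give three subsets of $B$, increasing in all coordinates, each with $\Phi>16^{3d}(m/2)^8$. Place the left and right forests in the first and third subsets. Apply~(ii) to the second subset, give the value $v$ to the top node of the chosen tree, and place the rest of this tree in the section. If $d=1$, the tree is a single node and any element of the second subset will do.

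Finally, take the largest $w$ with $65w\le K$. Then $\xi_w\in[0,K)^h$, and averaging over $z\in(-K,K]^h$ gives $\Phi(A)\ge\delta2^{-h}\sqrt K/65>16^{3h}m^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ordered}]
Let $h=O(\log n)$ bound the number of levels in Lemma~\ref{l:layout}, and apply Lemma~\ref{l:chains}. In at least a $\gamma^h$-fraction of the sequences in $\mathcal B_1\times\dots\times\mathcal B_h$, all consecutive sets are $c$-joined. By averaging, this remains true for some subfamilies of equal size $K\ge\gamma^hN$. Identify each subfamily with $[K]$ in increasing order, and let $A$ be the set of these sequences.

For a suitable $N=n^{O(1)}$, Lemma~\ref{l:dense} places the plane forest of bags in $A$. Mapping each bag increasingly into its $4$-set gives the order-preserving copy. Reversing the order of the families and the order within each family does not change the size of $A$, and gives the order-reversing copy.
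\end{proof}

\subsection{Flat and twisted position}\label{s:flat}

We return to the drawing. A set of vertices is \emph{flat} if all its triples $x<y<z$ satisfy $x\notin S(yz)$ and $z\notin S(xy)$. It is \emph{twisted} if all its triples satisfy $x\in S(yz)$, or all satisfy $z\in S(xy)$.

\begin{defn}
A \emph{frame} assigns to each colour $c$ two vertices $a_c,b_c$, possibly equal, called \emph{terminals}. A set $X$ is \emph{admissible} for the frame if its span contains no terminal and, for each $c$, the set $\{a_c,b_c\}$ is $c$-joined to $X$ and is not split by any edge inside $X$.

A \emph{$c$-copy} of a rooted forest in $X$ maps the roots to $a_c$ and $b_c$, respectively, and the other vertices injectively to $X$, so that all edges get colour $c$ and no two cross. The set $X$ is \emph{$(n_1,\dots,n_q)$-rich} if, for some $c$, it contains a $c$-copy of every rooted forest of size at most $n_c$. If all $n_c$ equal $n$, we call it \emph{$n$-rich}.
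\end{defn}

\begin{lem}\label{l:base}
There are constants $C_1$ and $t_0$, depending only on $q$, such that
\begin{enumerate}
\item[(a)] for $n\ge2$, every twisted admissible set with at least $n^{C_1}$ vertices is $n$-rich;
\item[(b)] every admissible set with at least $t_0$ vertices is $20$-rich.
\end{enumerate}
\end{lem}
\begin{proof}
Call an admissible set $B$ \emph{regular} if, for all terminals $a,b$, the truth of each of
\begin{gather*}
x\in S(yz),\qquad y\in S(xz),\qquad z\in S(xy),\\
x\in S(ay),\qquad y\in S(ax),\qquad a\in S(xy),\qquad b\in S(ax)
\end{gather*}
does not depend on the choice of $x<y<z$ in $B$ (only the vertices that occur in the statement are chosen). A regular set is flat or twisted. By~\eqref{e:parity}, two of its edges cross exactly when they interleave in the flat case, and exactly when they are nested in the twisted case.

Let $B$ be regular and fix a colour $c$. Put $\lambda=\ind{x\in S(yz)}$, $\rho=\ind{z\in S(xy)}$ and $\sigma=\ind{a_c\in S(xy)}=\ind{b_c\in S(xy)}$. For $a\in\{a_c,b_c\}$, equation~\eqref{e:parity} gives
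\[
\ind{ax\text{ crosses }yz}\equiv\sigma+\lambda,\qquad\ind{az\text{ crosses }xy}\equiv\sigma+\rho .
\]
Moreover, at most one of the pairs $\{a_cx,b_cy\}$ and $\{a_cy,b_cx\}$ crosses, and by~\eqref{e:parity} the outcome is the same for all $x<y$.

If $B$ is flat, the two displayed values are equal. They concern the same $K_4$, so both are $0$. Put one terminal before $B$ and the other after $B$. For one of the two ways of doing this, all crossing pairs among the edges with an end in $B$ interleave.

If $B$ is twisted, exactly one of the displayed values is $1$, and so $ay$ does not cross $xz$. List both terminals first and then $B$, in increasing order if $az$ crosses $xy$ and in decreasing order otherwise. For one of the two orders of the terminals, all crossing pairs among the edges with an end in $B$ are nested. In both cases, a terminal $a_c=b_c$ is simply listed twice.

(a) A twisted admissible set $X$ has a regular subset of size $|X|^{\Omega(1)}$. Indeed, for each terminal $a$, the Erd\H{o}s--Szekeres lemma makes the orders of Lemma~\ref{l:orders} monotone. By Lemma~\ref{l:trans}, the pairs $x<y$ with $a\in S(xy)$ form a partial order, and we pass to a chain or an antichain. The last condition follows from the pigeonhole principle. Now apply Theorem~\ref{t:ordered} to the regular subset, exchanging the roots and reversing the order if the resulting colour requires it. The edges at the roots have the right colour by admissibility.

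(b) By Ramsey's theorem, a large admissible set has a large regular subset whose edges all have one colour $c$. If it is twisted, use~(a). If it is flat, it suffices to order the forest without interleaving edges and with the roots at the two ends. To do so, extend the forest to a tree and list the subtrees hanging from the path between the roots one after another. Use depth-first order in each subtree, reversed in the last one.
\end{proof}

We now set up the recursion. A recursion over small separators was used for ordered graphs of bounded bandwidth by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}.

\begin{defn}
An \emph{$r$-system} in an admissible set $X$ is a sequence of non-empty subsets $Y_1<\dots<Y_t$ such that
\begin{enumerate}
\item the shadow of an edge inside $Y_i$ contains no terminal and no vertex of $Y_j$ for $j\ne i$;
\item every transversal of $Y_1,\dots,Y_t$ is $10r$-rich.
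\end{enumerate}
Its \emph{cost} is the maximum of $t$ and the ratios $|X|/|Y_i|$.
\end{defn}

\begin{lem}\label{l:rec}
Let $\mathcal X$ be a family of vertex sets closed under taking subsets. Suppose that for every frame, every admissible $X\in\mathcal X$ with $|X|\ge2^C$ has an $r$-system of cost at most $r^C$ for some integer $r\ge2$. Then there is $D=D(C,q)$ such that for all positive integers $n_1,\dots,n_q$, every admissible $X\in\mathcal X$ with $|X|\ge(2n_1\cdots n_q)^D$ is $(n_1,\dots,n_q)$-rich.
\end{lem}
\begin{proof}
We take $D\ge C$ large and use induction on $n_1+\dots+n_q$, for all frames at once. Apply Lemma~\ref{l:rep} to an $r$-system in $X$, with $F$ the set of terminals. For some colour $c$, the resulting transversal contains a $c$-copy of every rooted forest of size at most $10r$. We may assume that $n_c>10r$, and that no other colour witnesses that $X$ is rich. Let $T$ be a rooted forest of size at most $n_c$. We find a $c$-copy of $T$.

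By deleting the roots and at most $r$ further vertices, we can break $T$ into components with at most $n_c/r$ vertices. The union of all paths between deleted vertices has at most $r$ vertices of degree three or more. Delete these too, and let $Z$ be the set of all deleted vertices. Then $|Z|\le2r+2$, and each component of $T-Z$ has at most two neighbours in $Z$.

Each of the at most $2r+1$ components with two neighbours forms a \emph{part}. The other components are merged into parts with at most $n_c/r$ vertices for as long as possible, where only components with the same neighbourhood may be merged. For each neighbourhood, at most one of these parts has at most $n_c/(2r)$ vertices, so there are at most $4r+3$ of them. Replacing every part by a single vertex gives a rooted forest $T^*$ of size at most $8r+4\le10r$.

Take a $c$-copy of $T^*$ in the transversal. Let $y_i$, $i\in I$, be the images of the parts and let $N_i$ be the set of neighbours of $y_i$ in this copy. Lemma~\ref{l:rep} gives sets $Y'_i$ and a map $\pi$, where $|Y'_i|\ge|X|/r^D$ if $D$ is large enough.

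Each part, with its neighbours as roots, is a rooted forest. If it has fewer than two neighbours, add isolated roots and assign them the image $a_c$. Change the terminals of colour $c$ to the images of these roots. Then $Y'_i$ is admissible for the new frame. Apply the induction hypothesis with $\lfloor n_c/r\rfloor$ in place of $n_c$. The terminals of the other colours are unchanged, so by our assumption the colour obtained is $c$. Thus the part has a $c$-copy in $Y'_i$. These copies, together with the images of the edges inside $Z$, form a copy of $T$ in colour $c$.

It remains to consider two of its edges $e,f$ that have no common end and do not belong to the copy of the same part. Then $\pi(e)\cap\pi(f)=\emptyset$. If one of them, say $e$, lies inside some $Y'_i$, then the edges do not interleave and $f\cap S(e)=\emptyset$. Also, $f$ does not split $e$, by the definition of an $r$-system or by Lemma~\ref{l:rep}. So they do not cross, by~\eqref{e:parity}. Otherwise the right-hand side of~\eqref{e:parity} is the same for $e,f$ as for the edges $\pi(e),\pi(f)$ of the copy of $T^*$, which do not cross.
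\end{proof}

\begin{cor}\label{c:flat}
There is $C_2=C_2(q)$ such that for $n\ge2$, every admissible set with at least $n^{C_2}$ vertices that is flat or twisted is $n$-rich.
\end{cor}
\begin{proof}
The twisted case is Lemma~\ref{l:base}(a). Cut a large flat admissible set into $t_0+2q$ nearly equal intervals. The shadow of an edge inside one interval avoids the others. By Lemma~\ref{l:nest}(b), each terminal lies in shadows of edges from at most one interval. Discard these at most $2q$ intervals. By Lemma~\ref{l:base}(b), the rest form a $2$-system of bounded cost. Now apply Lemma~\ref{l:rec} to the family of flat sets.
\end{proof}

\subsection{General simple drawings}\label{s:general}

\begin{lem}\label{l:system}
There is $C=C(q)$ such that every admissible set $X$ with $|X|\ge2^C$ has an $r$-system of cost at most $r^C$ for some integer $r\ge2$.
\end{lem}
\begin{proof}
A set is \emph{$p$-free} if no edge inside it has $p$ in its shadow. Let $M_0$ be a large constant depending on $q$.

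Apply Lemma~\ref{l:key} to $X$ with $k=t_0$ and fix one vertex in each of the resulting sets. For each set, let $p$ run through the terminals and the fixed vertices of the other sets, and each time replace the set by a largest $p$-free subset. Suppose that every replacement keeps at least a $1/M_0$-fraction of the set. Since no edge splits another of the original sets, Lemma~\ref{l:base}(b) shows that we end with a $2$-system of bounded cost.

Otherwise we find a set $X'$ of size $\Omega(|X|)$ and a vertex $p$ outside its span such that $\alpha(X')<|X'|/M_0$, where $\alpha(\cdot)$ is the size of a largest $p$-free subset. Choose a non-empty $U\subseteq X'$ maximising $|U|^2/\alpha(U)$, and put $M=|U|/\alpha(U)$. Then $|U|M\ge|X'|M_0$, so
\[
M\ge M_0\qquad\text{and}\qquad|U|\ge|X'|/M .
\]
An edge inside $U$ with $p$ in its shadow is called a \emph{loop}. Every subset of $U$ with more than $|U|/M$ vertices contains a loop.

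Let $k=\lfloor M^\eps\rfloor$ for a small absolute constant $\eps>0$. Lemma~\ref{l:key} gives sets $X_1<\dots<X_k$ in $U$, each of size at least $|U|/\sqrt M$. By Lemma~\ref{l:nest}, of any two loops in different sets, exactly one covers the other. Hence, for $i\ne j$, either all loops of $X_i$ cover $X_j$ and the shadows of the loops of $X_j$ avoid $X_i$, or the same holds with $i$ and $j$ exchanged. This relation is transitive by Lemma~\ref{l:nest}(a). By the Erd\H{o}s--Szekeres lemma, we can keep at least $\sqrt k$ of the sets so that it is monotone. We renumber them and, by symmetry, assume that each loop covers all later sets and its shadow avoids all earlier ones.

For odd $i$, let $Y_i$ be a largest $p$-free subset of $X_i$. By the choice of $U$,
\[
|Y_i|\ge\alpha(U)\,\frac{|X_i|^2}{|U|^2}\ge\frac{|U|}{M^2}\ge\frac{|X'|}{M^3}.
\]
If the shadow of an edge inside $Y_i$ met another set $X_j$, then this edge would cover a loop. By Lemma~\ref{l:nest}(a) it would itself be a loop, which is impossible. By Lemma~\ref{l:nest}(b), after discarding at most $2q$ of the sets $Y_i$ the shadows also avoid the terminals. At least $\sqrt k/2-2q$ sets remain.

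Let $B$ be any transversal of the remaining sets. We show that it has a large flat or twisted subset. By Lemma~\ref{l:atoms}, the edges inside $B$ define $O(k^6)$ classes, which is fewer than $\sqrt M$. So each $X_j$ with $j$ even contains a loop $f_j$ that is split by no edge inside $B$. Let $x<y<z$ be vertices of $B$.
\begin{itemize}
\item Some $f_j$ lies between $x$ and $y$. It covers $yz$, and $x\notin S(f_j)$. By Lemma~\ref{l:nest}(a), $x\notin S(yz)$.
\item Some $f_j$ lies between $y$ and $z$. Its shadow contains $z$ and avoids $x$ and $y$. If $z\in S(xy)$, then $xy$ covers $f_j$ by Lemma~\ref{l:nest}(b), and so $xy$ is a loop by Lemma~\ref{l:nest}(a).
\end{itemize}
Thus a subset of $B$ without loops is flat. By Lemma~\ref{l:trans} and the first item, a subset of $B$ all of whose edges are loops is twisted. The loops define a partial order by Lemma~\ref{l:trans}, so $B$ has a subset of one of these kinds with at least $\sqrt{|B|}$ vertices.

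By Corollary~\ref{c:flat}, $B$ is $10r$-rich for $r=\lfloor M^{\eps'}\rfloor$, where $\eps'>0$ depends only on $q$, and $r\ge2$ if $M_0$ is large. The sets $Y_i$ therefore form an $r$-system of cost $O(M^3)=r^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:rec} and~\ref{l:system}, there is $N_0=n^{O(1)}$ such that, with at most $q$ colours, every admissible set with at least $N_0$ vertices is $n$-rich. Put $N_1=(q+1)N_0$.

We construct a frame. Start with the set $X$ of all vertices and an empty set $Q$ of colours. While some vertex of $X$ has at least $|X|/(2qN_1)$ neighbours in $X$ in a colour $c\notin Q$, make it the terminal $a_c=b_c$, replace $X$ by these neighbours, and add $c$ to $Q$. If $N>2N_1(2qN_1)^q$, then $|X|\ge2N_1$ at the end. Every vertex of $X$ then has fewer than $|X|/(2N_1)$ neighbours in $X$ in colours outside $Q$. So we can greedily choose $N_1$ vertices of $X$ spanning only colours from $Q$. Some $N_0$ of them have no terminal in their span. They form an admissible set for the colours in $Q$, and this set is $n$-rich.

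Every connected pseudoforest arises from a rooted forest by identifying the two roots. For a tree, take an isolated second root. Otherwise, split a vertex of the cycle. Hence one colour contains non-crossing copies of all connected pseudoforests on at most $n$ vertices.

For the general case, use Lemma~\ref{l:key} to find $qn$ pairwise disjoint complete subdrawings, and apply the connected case in each. At least $n$ of them give the same colour, and we embed the components in distinct ones.
\end{proof}

\section{Pathwidth-2 outerplanar graphs}\label{s:fan}

\begin{defn}
The \emph{subdivided fan} $F_m$ consists of a path $a_1b_1a_2b_2\dots b_{m-1}a_m$ and a vertex $v$ adjacent to $a_1,\dots,a_m$. The vertices $a_j$ are its \emph{tips}.
\end{defn}

Joining $v$ to all $b_j$ gives a pathwidth-$2$ outerplanar triangulation, so $R_g(F_m)=O(m^{22})$ by~\cite{CGKVV}.

\begin{thm}\label{t:fan}
The number $R_t(F_m;q)$ is finite for all $m$ and $q$, and $R_t(F_m;1)\ge2^{\Omega(m^{1/4})}$.
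\end{thm}

We order $\{0,1\}^d$ lexicographically. A \emph{branch} is the set of all words with a given prefix. The \emph{list} of a word $x$ orders the other words by decreasing length of their common prefix with $x$, with ties in decreasing lexicographic order.

\begin{lem}\label{l:host}
There is a simple drawing of the complete graph on $\{0,1\}^d$ in which the edges at each vertex appear anticlockwise in the order of its list, and the following holds. If $x<x'$, the vertices $y,y'$ lie outside the smallest branch containing $x$ and $x'$, and $y$ precedes $y'$ in the list of $x$, then $xy'$ crosses $x'y$.
\end{lem}
\begin{proof}
Start with the empty word and, in each of $d$ rounds, double all vertices one at a time. To double $u$, view a small neighbourhood of $u$ as a rectangle whose bottom side is crossed by the edges at $u$ from left to right in the order of the list. Put $u0$ and $u1$ at the top left and top right corners and join them by a segment. Replace the outer part of each edge $uy$ by two close parallel arcs ending at $y$. Join the left arc to $u0$ and the right arc to $u1$ by segments.

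The drawing stays simple. Each new vertex sees first its twin and then the list of $u$, and in all other lists $u$ is replaced by $u1,u0$. This gives the stated lists. If $y$ precedes $y'$ in the list of $u$, then $(u0)y'$ crosses $(u1)y$, and crossings are inherited under later doublings.

Let $u$ be the longest common prefix of $x$ and $x'$. If $y$ and $y'$ descend from distinct vertices at the time when $u$ is doubled, we are done. Otherwise their longest common prefix is doubled later, and $y'<y$. At that time the ancestor of $x'$ precedes the ancestor of $x$ in its list, so again $y'x$ crosses $yx'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fan}]
The graph $F_m$ is outerplanar, and it has no nested edges in the order $v,a_1,\dots,a_m,b_1,\dots,b_{m-1}$. So $R_t(F_m;q)$ is finite by Ramsey's theorem and~\cite{PST}.

Suppose that the drawing of Lemma~\ref{l:host} contains a non-crossing $F_m$. We show that $m=O(d^4)$. The vertices other than $v$ are partitioned into $d$ branches. Let $a<a'<a''$ be tips in one of them, and suppose that $a'$ has a neighbour $b\ne v$ outside this branch. The order of $b$ and $v$ is the same in the lists of $a$ and $a'$. Depending on this order, $a'b$ crosses $av$ or $a''v$. So only the first and the last tip in each branch can have such a neighbour. Hence a subpath with $\Omega(m/d)-1$ tips lies in a single branch not containing $v$. We keep only this subpath and $v$. Lemma~\ref{l:host} with $y'=v$ now gives the following.
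\begin{itemize}
\item[$(*)$] If a branch contains a tip $a$ and a vertex $x>a$ of the path, then it contains all neighbours of $x$ on the path.
\end{itemize}

For each $j$, the tips with index at most $j$ are consecutive around $v$. Otherwise two cycles whose only common vertex is $v$ would cross there and nowhere else. So the indices rise once and fall once around $v$, and the lexicographic order of the tips consists of at most three runs with monotone indices.

For each tip $a$ except the smallest, let $Q(a)$ be the smallest branch containing $a$ and the preceding tip. These branches are distinct, and at most $2d$ of them meet two runs. By~$(*)$, both $Q(a_j)$ and $Q(a_{j+1})$ contain $b_j$, so one contains the other. Thus, apart from at most $2d+1$ exceptional tips, consecutive tips of the path lie in the same run. We pass to a subpath again and renumber, so that its tips are $a_1<\dots<a_k$ with $k\ge\Omega(m/d^2)-O(1)$. Statement~$(*)$ remains true.

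Consider a branch that does not contain $a_k$ and has tips in both its halves. Let $a_j$ be its last tip. If $a_{j-1}$ were also in the second half, then so would be $b_j$, by~$(*)$. Applying~$(*)$ to $b_j$ and a tip in the first half would put $a_{j+1}$ in the branch, a contradiction. So the second half contains only one tip. By induction, a branch with $2^i$ words that avoids $a_k$ has at most $i+1$ tips. The complement of $a_k$ is a union of $d$ such branches, and so $k\le d^2+1$.
\end{proof}

\begin{rem*}
The ladder graphs of~\cite{CGKVV} also have finite topological Ramsey numbers. We do not know whether these are polynomial.
\end{rem*}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

We use the notation of Subsection~\ref{s:shadows}. For an edge $e$ and a non-empty set $Z$, let
\[
\mu_e(Z)=\min\{|Z\cap S(e)|,\ |Z\setminus S(e)|\}/|Z| .
\]

\begin{cl}\label{cl:random}
There is an absolute constant $c_0>0$ with the following property. For every non-empty set $A$ and $0<\eps<1/2$, there is a random subset $Z\subseteq A$ of size $s=\lceil c_0\eps^4|A|\rceil$ such that $\mathbb E\,\mu_e(Z)\le\eps$ for every edge $e$.
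\end{cl}
\begin{proof}
By the minimax theorem, it suffices to find, for each probability distribution on the edges, one $s$-set $Z$ for which the average of $\mu_e(Z)$ is at most $\eps$. Define the distance between two vertices as the probability that a random edge splits the pair. Let $P\subseteq A$ be a maximal set with all distances greater than $\eps$.

If $|P|\ge2$, then with positive probability $\lceil2\eps^{-1}\ln|P|\rceil$ independent random edges split all pairs in $P$. By Lemma~\ref{l:atoms}, $|P|=O(\eps^{-3}\ln^3|P|)$. Hence $|P|\le1/(c_0\eps^4)$ for a suitable $c_0$. So some $s$ vertices of $A$ are within distance $\eps$ of one vertex $z\in P$, and we let them form $Z$. For every $e$, the value $\mu_e(Z)$ is at most the fraction of the vertices $x\in Z$ for which $e$ splits $\{x,z\}$. The average of this fraction is at most $\eps$.
\end{proof}

Put $K=k^4$ and $\eps=1/(5000kK^5)$. Take subsets $A_1<\dots<A_K$ of $X$ of size $\lfloor|X|/K\rfloor$, and choose $Z_i\subseteq A_i$ independently according to Claim~\ref{cl:random}. These sets have the same size $s\ge|X|/k^{O(1)}$.

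For $i<j$, consider the crossing pairs formed by an edge inside $Z_i$ and an edge inside $Z_j$. Let $\mathcal M_{ij}$ be a maximal family of such pairs no two of which share a vertex, chosen by a rule depending only on $Z_i$ and $Z_j$. Call $ij$ \emph{heavy} if $|\mathcal M_{ij}|\ge s/(4k)$.

\begin{cl}\label{cl:five}
For any five indices, the probability that all ten of their pairs are heavy is at most $2400k\eps$.
\end{cl}
\begin{proof}
Choose a uniformly random vertex $v_i\in Z_i$ for each index and a uniformly random member of $\mathcal M_{ij}$ for each heavy pair, all independently given the sets. For a heavy pair $ij$, let $E_{ij}$ consist of the two chosen crossing edges and of the edges joining $v_i$ and $v_j$ to the smaller end of the chosen edge in $Z_i$ and in $Z_j$, respectively. An edge is omitted if its ends coincide. The union of these at most four edges contains a curve from $v_i$ to $v_j$.

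If all ten pairs are heavy, the curves define a continuous map of $K_5$ to the sphere minus a point. By the van Kampen--Flores theorem (see~\cite{Mat}), every continuous map of $K_5$ to the plane sends two vertex-disjoint edges to intersecting curves. So for some disjoint pairs $ij$ and $lm$, an edge of $E_{ij}$ crosses an edge of $E_{lm}$. Their spans are disjoint, and by~\eqref{e:parity} one of them splits the other.

There are at most $30\cdot16$ ways to specify an ordered pair of edges $e\in E_{ij}$ and $f\in E_{lm}$. Fix one, with $f$ inside $Z_l$, say. The set $E_{ij}$ is independent of $Z_l$, $Z_m$ and $E_{lm}$, so we may regard $e$ as fixed. Given $Z_l$ and $Z_m$ with $lm$ heavy, each vertex of $Z_l$ is an end of $f$ with probability at most $(4k+1)/s\le5k/s$. If $e$ splits $f$, then the smaller of the sets $Z_l\cap S(e)$ and $Z_l\setminus S(e)$ contains an end of $f$. Hence the probability that both edges are defined and $e$ splits $f$ is at most $5k\,\mathbb E\,\mu_e(Z_l)\le5k\eps$.
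\end{proof}

By Claim~\ref{cl:five} and the choice of $\eps$, we can fix the sets $Z_i$ so that the graph of heavy pairs has no $K_5$. As $K\ge\binom{k+3}4$, the Erd\H{o}s--Szekeres bound on Ramsey numbers gives $k$ indices with no heavy pair among them. Keep the corresponding sets and delete all vertices used by their families $\mathcal M_{ij}$. Each set loses fewer than $s/2$ vertices. By the maximality of the families, we obtain sets $W_1<\dots<W_k$ such that no edge inside one of them crosses an edge inside another. If $C_0$ is large, each has at least two vertices.

Let $z_i$ be the first vertex of $W_i$. Ignoring the colours, apply Lemma~\ref{l:rep} with $Y_i=W_i\setminus\{z_i\}$, $F=\{z_1,\dots,z_k\}$, $I=[k]$ and $N_i=\{z_i\}$. Put $X_i=Y'_i$. Then $|X_i|\ge|X|/k^{C_0}$ for a sufficiently large absolute constant $C_0$.

Let $e$ be an edge inside $X_i$, and let $x\in X_j$ with $j\ne i$. By Lemma~\ref{l:rep}, the edge $z_jx$ does not split $e$. The two edges do not cross and have disjoint spans, so by~\eqref{e:parity} the edge $e$ does not split $\{z_j,x\}$. This holds for every $x\in X_j$, and therefore $e$ does not split $X_j$. \qed

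\end{document}
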